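\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hman}{h_{\mathrm{man}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{unnumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\title{A lower bound on the number of homotopy types of triangulated manifolds on $n$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that closed combinatorial manifolds with $n$ vertices have at least $2^{2^{cn}}$ homotopy types, where $c>0$ is absolute and $n$ is large. Thus the doubly exponential growth that Kalai conjectured and Newman proved for simplicial complexes already occurs among manifolds. More generally, the homology of any complex on $n$ vertices is, after a shift in degree, the lower half of the homology of a closed manifold on $O(n)$ vertices. Moreover, every complex of bounded dimension with $N$ faces has an iterated suspension that is homotopy equivalent to a manifold with boundary on $O(\log N)$ vertices.
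\end{abstract}

\section{Introduction}

Let $h(n)$ be the number of homotopy types of simplicial complexes with $n$ vertices. Nanda asked how fast $h(n)$ grows, and Kalai conjectured that the growth is doubly exponential. Since $h(n)\le 2^{2^n}$, the conjecture is settled by the following result.

\begin{unnumtheorem}[Newman \cite{Newman}]
The inequality $h(n)\ge 2^{2^{0.02n}}$ holds for all sufficiently large $n$.
\end{unnumtheorem}

Newman's complexes come from a random coloring that identifies many vertices, and they are far from being manifolds. We ask whether the singularities are needed. A \emph{combinatorial manifold} is a finite simplicial complex in which every vertex link is a PL sphere or ball of the same dimension, and it is \emph{closed} if it has no boundary. Let $\hman(n)$ be the number of homotopy types of closed combinatorial manifolds with $n$ vertices, in all dimensions.

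The topology that a manifold can have with few vertices is a classical subject; see the surveys \cite{KNsurvey,Lutz}. The standard families whose number of vertices is linear in the dimension, such as the products of two spheres of Klee and Novik \cite{KN}, have very little homology. A general way to turn a complex $L$ on $n$ vertices into a manifold is to take its regular neighborhood in a Bier sphere \cite{BPSZ}. This puts a new vertex on every edge leaving $L$, so it uses order $n^2$ vertices, and with Newman's theorem it gives $\hman(n)\ge 2^{2^{c\sqrt n}}$. We know of no better bound in the literature. Our main result determines the order of $\log\log\hman(n)$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that $\hman(n)\ge 2^{2^{cn}}$ for all sufficiently large $n$.
\end{theorem}

The manifolds are distinguished by their homology, which we can prescribe. For a finitely generated abelian group $G$ with torsion subgroup $G_T$, put $\|G\|=\rank G+\log_2|G_T|$.

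\begin{theorem}\label{thm:homology}
There is a constant $C$ with the following property. Let $k\ge1$ and let $G_{k+1},\dots,G_{2k}$ be finitely generated abelian groups with $\|G_j\|\le 2^k/C$. Then there is a closed simply connected combinatorial manifold $M$, with at most $Ck$ vertices and $\dim M\ge 10k$, such that $H_j(M)\cong G_j$ for $k<j\le 2k$ and $\widetilde H_j(M)=0$ for all other $j\le \frac12\dim M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:homology}]
Take $k=\lfloor n/C\rfloor$, let $G_{k+1}=\Z/a\Z$ with $1\le a\le 2^{2^k/C}$, and let the other groups be trivial. Different values of $a$ give different homotopy types. Stellar subdivisions of facets bring the number of vertices up to exactly $n$. So any $c<1/C$ works.
\end{proof}

Theorem \ref{thm:homology} is optimal up to the value of $C$, even when compared with arbitrary complexes. Indeed, let $L$ have $n$ vertices. The order of the torsion in $H_i(L)$ divides a nonzero minor of a boundary matrix, whose columns have length at most $\sqrt n$. Hadamard's inequality therefore gives
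\[
\|\widetilde H_i(L)\|\le 2^n(1+\log_2 n)\le 4^n .
\]
In particular, the fewest vertices in a closed manifold having a large finite abelian group $G$ as a homology group is $\Theta(\log\log|G|)$, and the largest Betti number of a closed manifold on $n$ vertices is $2^{\Theta(n)}$. Taking $k=2n+\lceil\log_2C\rceil$ and $G_{k+1+i}=\widetilde H_i(L)$ gives the following.

\begin{corollary}\label{cor:all}
For every nonempty simplicial complex $L$ on $n$ vertices there is a closed combinatorial manifold on $O(n)$ vertices whose reduced homology, up to the middle dimension, is the reduced homology of $L$ shifted in degree.
\end{corollary}

We deduce Theorem \ref{thm:homology} from a statement about stable homotopy types. Here $\Sigma^j$ denotes the $j$-fold suspension.

\begin{theorem}\label{thm:stable}
For every $d\ge1$ there is a constant $C_d$ with the following property. Let $k\ge1$ and let $K_k,\dots,K_{2k-1}$ be nonempty simplicial complexes of dimension at most $d$, each with at most $2^k$ nonempty faces. Then there is a combinatorial manifold with boundary $W$, with at most $C_dk$ vertices and $\dim W\ge10k$, such that
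\[
W\simeq\bigvee_{j=k}^{2k-1}\Sigma^jK_j .
\]
\end{theorem}

If all the complexes but one are points, this is the last statement of the abstract.

\begin{proof}[Proof of Theorem \ref{thm:homology} from Theorem \ref{thm:stable}]
As in \cite{NewmanTorsion}, we present cyclic groups by repeated doubling. Given $a\ge2$, put $a_0=a$ and $a_{i+1}=\lfloor a_i/2\rfloor$, stopping at $a_\ell=1$. Take generators $g_0,\dots,g_\ell$ and the relations
\[
g_0=0,\qquad g_i=2g_{i+1}+(a_i-2a_{i+1})g_\ell\quad(0\le i<\ell).
\]
These force $g_i=a_ig_\ell$ and present $\Z/a\Z$. There are as many relations as generators, and each has length at most four. So the presentation complex has $H_1=\Z/a\Z$ and $H_2=0$, and it has a triangulation with $O(\log a)$ faces. By taking wedges of these complexes and circles, we obtain for each $j$ a complex $K_j$ of dimension at most two whose only reduced homology is $H_1(K_j)=G_{j+1}$. If $C$ is large, it has at most $2^k$ nonempty faces.

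Let $W$ be given by Theorem \ref{thm:stable} and put $D=\dim W$. Then $W$ is simply connected, its reduced homology consists of the groups $G_j$ in degrees $j$, and its cohomology vanishes above degree $2k+1$. Triangulate $W\times[0,1]$ with twice as many vertices as $W$, and let $M$ be its boundary. Lefschetz duality gives $H_0(W,\partial W)=H_1(W,\partial W)=0$, so $\partial W$ is nonempty and connected. Hence $M$, which is the double of $W$, is simply connected by van Kampen's theorem. Duality also gives
\[
H_j(W\times[0,1],M)\cong H^{D+1-j}(W)=0\qquad\text{for }j<D-2k.
\]
Since $D\ge10k$, it follows that $H_j(M)\cong H_j(W)$ for $j\le D/2$.
\end{proof}

Below we identify complexes with their geometric realizations, and all balls and manifolds are PL.

\section{Construction of manifolds with prescribed stable homotopy type}\label{sec:construction}

The method of \cite{Newman,NewmanTorsion} is to build a large complex and then pass to a quotient with few vertices. We keep this outline. However, identifying vertices of a manifold disconnects their links, so both steps have to change.
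\begin{enumerate}
\item We build a space $W^*$ of the required homotopy type from the facets of a permutohedron, a chain of subcomplexes of a cross-polytope, and a family of cubes. The cubes are centered at words of an error-correcting code.
\item We map $W^*$ onto a space $W$ with few vertices. The code ensures that different cubes collide only over small faces of the cross-polytope. Over those faces $W^*$ has been filled in, so the collisions do no harm, and $W$ is a manifold.
\end{enumerate}
Fix $d$, $k$ and the complexes $K_j$, and put $m=3k$. We state two lemmas now and prove them at the end of Section \ref{sec:proof}.

The first provides the code. It must be linear over $\R$, have large distance, and contain exponentially many integer vectors with bounded entries. We regard a vector in $(\R^r)^m$ as a sequence of $m$ \emph{blocks}.

\begin{lemma}\label{lem:code}
There are an integer $r$ and an odd integer $q$ such that for every $m$ there is a linear subspace $Y_0\subset(\R^r)^m$, of dimension at least $4m$, with the following properties.
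\begin{enumerate}
\item[(a)] Every nonzero vector of $Y_0$ has more than $2m/3$ nonzero blocks.
\item[(b)] $Y_0$ contains a set $\mathcal S$ of $2^m$ vectors whose coordinates are integers divisible by $4$ and less than $q$ in absolute value.
\end{enumerate}
\end{lemma}

The second concerns the complexes of Klee and Novik \cite{KN}. Let $\Diamond=\{t\in\R^m:\sum_i|t_i|=1\}$ be the boundary of the cross-polytope. A face $\tau$ assigns signs to some of the positions $1,\dots,m$. Let $\ch(\tau)$ be the number of sign changes in this sequence, read from left to right, and let $\ch^+(\tau)$ be the number of sign changes after a $+$ is put in front. Define
\[
X_j=\{\tau:\ch(\tau)\le j\},\qquad B_j=\{\tau:\ch^+(\tau)\le j\}.
\]
Repeating signs fills empty positions without adding changes, so these complexes are pure of dimension $m-1$. They satisfy $B_j\subset X_j\subset B_{j+1}$. The complex $X_j$ is called $\mathcal B(j,m)$ in \cite{KN}.

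\begin{lemma}\label{lem:shelling}
\begin{enumerate}
\item[(a)] For $0\le j<m$, the complex $B_j$ is contractible and $X_j\simeq S^j$.
\item[(b)] For each vertex $v$ of $\Diamond$, the facets containing $v$ can be ordered so that those lying in any given $B_j$ or $X_j$ form an initial segment, and so that the following holds. Each such facet $\sigma$ has a subset $R(\sigma)\subset\sigma\setminus\{v\}$ of size $\ch(\sigma)$ such that a face of $\sigma$ lies in an earlier facet if and only if it does not contain $R(\sigma)$.
\end{enumerate}
\end{lemma}

Write $B=B_k$. Every face of $\Diamond$ with at most $k$ vertices lies in $B$.

Next we encode the complexes $K_j$. Replace each of them by its barycentric subdivision, and color each new vertex by the dimension of the face it subdivides. This is a proper coloring with colors $0,\dots,d$. The disjoint union $K$ of the $K_j$ has at most $k2^k\le2^m$ vertices, so we may assign distinct vectors $s(w)\in\mathcal S$ to its vertices $w$. Throughout, $\kappa$ denotes a nonempty face of $K$, and $\col(\kappa)$ is its set of colors. Choose a vertex $o_j$ in each $K_j$. For $\kappa\in K_j$ put
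\[
X(\kappa)=\begin{cases}B_{j+1}&\text{if }\kappa=\{o_j\},\\ X_j&\text{otherwise.}\end{cases}
\]
Thus $B\subset X(\kappa)\subset X_{2k}$.

Let $V$ be the product of $d+1$ copies of $(\R^r)^m$, one for each color. Let $Y=Y_0^{d+1}\subset V$ and $y=\dim Y$. The $i$th block $a_i$ of a vector $a\in V$ consists of the $i$th blocks of all its factors, and we regard it as a vector of $V$ that is zero elsewhere. Let $Q\subset V$ be the cube with all coordinates in $[-q,q]$. Define a box $Q_\kappa\subset Q$ whose factor of color $b$ is
\[
\begin{cases}s(w)+[-1,1]^{rm}&\text{if $\kappa$ has a vertex $w$ of color $b$,}\\ [-q,q]^{rm}&\text{if }b\notin\col(\kappa).\end{cases}
\]
If $\kappa\subset\kappa'$, then $Q_\kappa\supset Q_{\kappa'}$ and $X(\kappa)\supset X(\kappa')$.

Let $\pi:V\to Y$ be the orthogonal projection. For $t\in\Diamond$, a subcomplex $L\subset\Diamond$ and an axis-parallel box $A\subset V$, put
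\[
\pi_t(a)=\pi\Big(\sum_{i=1}^m|t_i|\,a_i\Big),\qquad P(L,A)=\{(t,\pi_t(a)):t\in L,\ a\in A\}\subset\Diamond\times Y .
\]
The map $\pi_t$ acts on the $d+1$ factors separately. For a face $\tau$, the set $P(\tau,A)$ is a convex polytope. Namely, it is the convex hull of the points $(v,\pi(a_i))$, where $v=\pm e_i$ is a vertex of $\tau$ and $a\in A$. These are Cayley polytopes; see \cite[Chapter 9]{DRS}.

Finally, let $\Pi$ be the permutohedron of dimension $d+1$. It is a simple polytope with $(d+2)!$ vertices. Its facets $F_\rho$ are indexed by the nonempty proper subsets of $\{0,\dots,d+1\}$, and a family of facets has a common point exactly when the index sets form a chain. We use only the nonempty sets $\rho\subset\{0,\dots,d\}$, and we let $\Gamma$ be the union of the corresponding facets. The nerve of this cover is a cone, so $\Gamma$ is contractible.

\begin{definition}
Put
\[
W^*=(\Gamma\times B\times Q)\ \cup\ \bigcup_\kappa F_{\col(\kappa)}\times X(\kappa)\times Q_\kappa ,
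\]
and let $W$ be the image of $W^*$ under the map $f(\gamma,t,a)=(\gamma,t,\pi_t(a))$. Equivalently,
\[
W=\bigcup_\rho F_\rho\times W_\rho,\qquad\text{where}\quad W_\rho=P(B,Q)\cup\bigcup_{\col(\kappa)=\rho}P(X(\kappa),Q_\kappa).
\]
\end{definition}

If $\rho\subset\rho'$, then $W_\rho\supset W_{\rho'}$, because each face with color set $\rho'$ contains one with color set $\rho$.

\section{Proof of Theorem \ref{thm:stable}}\label{sec:proof}

We determine the homotopy type of $W$, show that it is a manifold, and count its vertices. The distance of the code enters only through the next lemma.

\begin{lemma}\label{lem:separate}
Let $t\in\Diamond$ have at least $k$ nonzero coordinates.
\begin{enumerate}
\item[(a)] The map $\pi_t:V\to Y$ is onto. Consequently $\dim P(\tau,A)=|\tau|-1+y$ whenever $|\tau|\ge k$ and the box $A$ is full-dimensional.
\item[(b)] If $\col(\kappa)\subset\col(\kappa')$ and $\kappa\not\subset\kappa'$, then $\pi_t(Q_\kappa)$ and $\pi_t(Q_{\kappa'})$ are disjoint.
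\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in Y$ and $a\in V$ we have $\langle x,\pi_t(a)\rangle=\sum_i|t_i|\langle x_i,a_i\rangle$. If $x\ne0$, then fewer than $k$ blocks of $x$ vanish, so there is an $i$ with $t_i\neq0$ and $x_i\ne0$. Thus no nonzero $x\in Y$ is orthogonal to the image of $\pi_t$, which proves (a).

For (b), there is a color $b$ in which $\kappa$ and $\kappa'$ have different vertices $w$ and $w'$. Let $x\in Y$ equal $s(w)-s(w')$ in the factor of color $b$ and zero in the other factors. Let $a\in Q_\kappa$ and $a'\in Q_{\kappa'}$. Each nonzero coordinate of $x$ has absolute value at least $4$, and it differs from the corresponding coordinate of $a-a'$ by at most $2$. Hence $\langle x_i,a_i-a_i'\rangle>0$ whenever $x_i\ne0$. It follows that $\langle x,\pi_t(a)-\pi_t(a')\rangle>0$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
$W\simeq\bigvee_{j=k}^{2k-1}\Sigma^jK_j$.
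\end{lemma}

\begin{proof}
We first treat $W^*$. Consider the convex sets $N_\kappa=F_{\col(\kappa)}\times Q_\kappa$. If $N_\kappa$ meets $N_{\kappa'}$, then the color sets are nested and the boxes meet, so $\kappa$ and $\kappa'$ are nested. Conversely, the sets belonging to a chain of faces have a common point. So the unions $N_j=\bigcup_{\kappa\in K_j}N_\kappa$ are pairwise disjoint, and $N_j\simeq K_j$ by the nerve theorem. Put $O_j=N_{\{o_j\}}$. After reordering the factors,
\[
W^*=Z\cup\bigcup_j (X_j\times N_j),\qquad\text{where}\quad Z=(B\times\Gamma\times Q)\cup\bigcup_j (B_{j+1}\times O_j) .
\]
The sets $B_{j+1}\times O_j$ are disjoint and contractible. Each meets the contractible set $B\times\Gamma\times Q$ in the contractible set $B\times O_j$. So $Z$ is contractible. It meets $X_j\times N_j$ in $(B\times N_j)\cup(X_j\times O_j)$, and therefore
\[
W^*\simeq W^*/Z=\bigvee_j\,(X_j/B)\wedge(N_j/O_j)\simeq\bigvee_j S^j\wedge K_j .
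\]

A continuous surjection between compact connected polyhedra whose fibers are contractible and locally contractible is a homotopy equivalence. This is Smale's theorem \cite{Smale} combined with Whitehead's. So it suffices to show that the fibers of $f$ are convex. Let $(\gamma,t,z)\in W$. If $t\in B$, the fiber is a copy of $Q\cap\pi_t^{-1}(z)$. If $t\notin B$, then $t$ has more than $k$ nonzero coordinates. In this case the fiber is the union of the sets $Q_\kappa\cap\pi_t^{-1}(z)$ over all $\kappa$ with $\gamma\in F_{\col(\kappa)}$, $t\in X(\kappa)$ and $z\in\pi_t(Q_\kappa)$. The color sets of these faces form a chain, so by Lemma \ref{lem:separate}(b) the faces themselves form a chain. Their boxes are then nested, and the union is convex.
\end{proof}

To see that $W$ is a manifold, we show that each point has a neighborhood that is a ball. We repeatedly use the following fact.
\begin{quote}
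$(*)$ If two $D$-balls in a $D$-manifold without boundary meet in a $(D-1)$-ball, then their union is a $D$-ball.
\end{quote}
Indeed, invariance of domain shows that the intersection lies in the boundary of both balls, and the claim is then standard \cite[Chapter 3]{RS}.

For a face $\sigma$ of $\Diamond$ and a nonempty set $R\subset\sigma$, let $\partial_R\sigma$ be the complex of faces of $\sigma$ that do not contain $R$. Its facets are the sets $\sigma\setminus\{u\}$ with $u\in R$.

\begin{lemma}\label{lem:horn}
If $|\sigma\setminus R|\ge k$ and $A$ is a full-dimensional box, then $P(\partial_R\sigma,A)$ is a ball of dimension $|\sigma|-2+y$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $|R|=1$, the set is a polytope, and Lemma \ref{lem:separate}(a) gives its dimension. Otherwise choose $u\in R$ and put $R'=R\setminus\{u\}$ and $\sigma'=\sigma\setminus\{u\}$. Then $P(\partial_R\sigma,A)$ is the union of $P(\partial_{R'}\sigma,A)$ and $P(\sigma',A)$. These are balls of full dimension in the manifold $\partial\sigma\times Y$. They meet in $P(\partial_{R'}\sigma',A)$, which by induction is a ball of one dimension less, since $\sigma'\setminus R'=\sigma\setminus R$. Now apply $(*)$.
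\end{proof}

\begin{lemma}\label{lem:slice}
Each $W_\rho$ is a manifold with boundary of dimension $m-1+y$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\Diamond$ and order the facets containing $v$ as in Lemma \ref{lem:shelling}(b). In this proof, ``facet'' means a facet containing $v$. We form a list of polytopes. First list $P(\sigma,Q)$ for the facets $\sigma$ of $B$, in order. Then take the faces $\kappa$ with $\col(\kappa)=\rho$ one at a time, and for each of them list $P(\sigma,Q_\kappa)$ for the facets $\sigma$ of $X(\kappa)$ that are not in $B$, in order.

Let $U_v\subset W_\rho$ be the union of the listed polytopes. It contains every $(t,z)\in W_\rho$ for which $v$ belongs to the support of $t$. As $v$ varies, these points form an open cover of $W_\rho$. So it suffices to prove that $U_v$ is a ball of dimension $m-1+y$.

Let $P(\sigma,A)$ be any listed polytope other than the first, and put $R=R(\sigma)$, which is nonempty. We claim that it meets the union of its predecessors exactly in $P(\partial_R\sigma,A)$. For $A=Q$ this is immediate from Lemma \ref{lem:shelling}(b). Suppose that $A=Q_\kappa$, and let $(t,z)\in P(\sigma,Q_\kappa)$.

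If $t\in\partial_R\sigma$, then $t$ lies in an earlier facet $\sigma'$, which also belongs to $X(\kappa)$. Either $P(\sigma',Q)$ or $P(\sigma',Q_\kappa)$ has already been listed, and it contains $(t,z)$.

If $t\notin\partial_R\sigma$, then $t$ lies in no earlier facet, and in particular in no facet of $B$. So the only predecessors with points over $t$ come from faces $\kappa'\ne\kappa$ with color set $\rho$. The support of $t$ contains $R$. Since $\sigma\notin B$,
\[
|R|=\ch(\sigma)\ge\ch^+(\sigma)-1\ge k .
\]
By Lemma \ref{lem:separate}(b), none of these predecessors contains $(t,z)$. This proves the claim.

Since $\sigma\in X_{2k}$, we have $|\sigma\setminus R|\ge m-2k=k$. So $P(\partial_R\sigma,A)$ is a ball of dimension $m-2+y$ by Lemma \ref{lem:horn}. Applying $(*)$ in $\Diamond\times Y$ at each step shows that $U_v$ is a ball of dimension $m-1+y$.
\end{proof}

\begin{lemma}\label{lem:manifold}
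$W$ is a manifold with boundary of dimension $d+m-1+y$.
\end{lemma}

\begin{proof}
Let $(\gamma,p)\in W$. The sets $\rho$ with $(\gamma,p)\in F_\rho\times W_\rho$ form a chain $\rho_0\subset\dots\subset\rho_\ell$. Let $D_i$ be the intersection of $W_{\rho_i}$ with a fixed small cube centered at $p$. By Lemma \ref{lem:slice}, the sets $D_0\supset\dots\supset D_\ell$ are balls of dimension $m-1+y$.

Since $\Pi$ is simple, there are affine coordinates centered at $\gamma$ in which $\Pi$ is locally given by $x_1,\dots,x_e\ge0$, and the facets through $\gamma$ lie in the corresponding coordinate hyperplanes. Let $E_i$ be the intersection of $F_{\rho_i}$ with a fixed small cube in these coordinates. Then $E_i$ is a $d$-dimensional box, and the sets $E_i\cap E_j$ with $j\neq i$ are distinct facets of $E_i$ through $\gamma$. Any nonempty union of these facets is a $(d-1)$-ball.

The set $\bigcup_iE_i\times D_i$ is a neighborhood of $(\gamma,p)$ in $W$. Since the $D_i$ decrease, for $i\ge1$ the ball $E_i\times D_i$ meets its predecessors in
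\[
\Big(E_i\cap\bigcup_{j<i}E_j\Big)\times D_i ,
\]
which is a ball of one dimension less. Applying $(*)$ in $\partial\Pi\times\Diamond\times Y$ shows that the neighborhood is a ball.
\end{proof}

\begin{lemma}\label{lem:vertices}
$W$ has a triangulation with at most $2m\,(d+2)!\,(q+1)^{r(d+1)}$ vertices.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of points of $Q$ whose coordinates are all odd integers. Consider the points $(\pm e_i,\pi(a_i))$ with $1\le i\le m$ and $a\in\Lambda$. There are at most $2m(q+1)^{r(d+1)}$ of them. Give $(\pm e_i,\pi(a_i))$ the height $\frac12|a_i|^2$; repeated points are allowed. For each face $\tau$ of $\Diamond$, the lower faces of the lifted points over $\tau$ define a regular subdivision of $P(\tau,Q)$. These subdivisions agree on common faces, so they form a polytopal complex $\mathcal P$ that subdivides $P(\Diamond,Q)$.

We describe its cells. A lower face over $\tau$ is spanned by the points that minimize
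\[
\tfrac12|a_i|^2-\langle x,\pi(a_i)\rangle-c_v=\tfrac12|a_i-x_i|^2-\tfrac12|x_i|^2-c_v,\qquad v=\pm e_i\in\tau,
\]
for some $x\in Y$ and real numbers $c_v$. For fixed $v$, the minimizers are the grid points nearest to $x_i$. The numbers $c_v$ select an arbitrary nonempty subset of $\tau$. So the cells of $\mathcal P$ are the polytopes $P(\tau,Q(x))$, where $\tau$ is a face of $\Diamond$, $x\in Y$, and the box $Q(x)$ is the convex hull of the points of $\Lambda$ nearest to $x$.

We claim that $P(\tau,Q_\kappa)$ is a union of cells. Let $(t,z)\in P(\tau,Q_\kappa)$, and choose $x\in Y$ with $z\in\pi_t(Q(x))$. For each vertex $w$ of $\kappa$, replace the factor of $x$ with the color of $w$ by $s(w)$. Call the result $x'$. The coordinates of $s(w)$ are even, so $Q(x')$ agrees with $Q_\kappa$ in the factors with colors in $\col(\kappa)$. It agrees with $Q(x)$ in the other factors. Since $\pi_t$ acts on the factors separately,
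\[
(t,z)\in P(\tau,Q(x'))\subset P(\tau,Q_\kappa),
\]
which proves the claim.

Thus each $W_\rho$ is a subcomplex of $\mathcal P$, and $W$ is a subcomplex of the product complex $\partial\Pi\times\mathcal P$. A polytopal complex can be triangulated without new vertices \cite[Chapter 2]{RS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemma \ref{lem:manifold}, the triangulation in Lemma \ref{lem:vertices} is a combinatorial manifold. Its dimension is at least $y\ge4m>10k$, and Lemma \ref{lem:homotopy} gives its homotopy type. Since $m=3k$, we may take $C_d=6\,(d+2)!\,(q+1)^{r(d+1)}$.
\end{proof}

It remains to prove the two lemmas of Section \ref{sec:construction}. The shelling below adapts the one in \cite[Section 3]{KN}, where $v$ is in the last position.

\begin{proof}[Proof of Lemma \ref{lem:shelling}]
We begin with (b). Let $v$ be in position $i$. For a facet $\sigma$ containing $v$, let $g_\sigma(l)$ be the number of sign changes of $\sigma$ between positions $i$ and $l$. The function $g_\sigma$ determines $\sigma$. Let $R(\sigma)$ consist of the vertices of $\sigma$ in positions $l\ne i$ whose sign differs from that of the adjacent position on the side of $i$. Then $|R(\sigma)|=\ch(\sigma)$.

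Order the facets by $\ch(\sigma)+\ch^+(\sigma)$, then by $\sum_lg_\sigma(l)$, and then arbitrarily. The first quantity is at most $2j$ exactly on $B_j$, and at most $2j+1$ exactly on $X_j$. So these complexes give initial segments.

We have $\ch(\sigma)=g_\sigma(1)+g_\sigma(m)$. To obtain $\ch^+(\sigma)$, round $g_\sigma(1)$ up to an even number if $v$ is positive, and to an odd number if $v$ is negative. Both quantities are therefore monotone in $g_\sigma$. So if $g_{\sigma'}\le g_\sigma$ pointwise and $\sigma'\ne\sigma$, then $\sigma'$ precedes $\sigma$.

Changing the sign of a vertex $u\in R(\sigma)$ lowers $g_\sigma$ by $1$ at the position of $u$. It lowers $g_\sigma$ by $0$ or $2$ at the positions beyond $u$, and leaves the other values unchanged. Hence $\sigma\setminus\{u\}$ lies in an earlier facet. Conversely, on each side of $i$ the signs of $v$ and the successive vertices of $R(\sigma)$ alternate. So any facet $\sigma'$ containing $R(\sigma)\cup\{v\}$ has $g_{\sigma'}\ge g_\sigma$, and it does not precede $\sigma$. This proves (b).

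For (a), add a position $0$ in front and apply (b) to its positive vertex $v$. The facets containing $v$ with at most $j$ sign changes are the sets $\sigma\cup\{v\}$ with $\sigma$ a facet of $B_j$. So $B_j$ is built from one simplex by attaching simplices $\sigma$ along complexes $\partial_R\sigma$ with $1\le|R|\le j<m$. These complexes are cones, so $B_j$ is contractible. Finally, $X_0$ consists of two disjoint simplices, and for $j\ge1$ we have $X_j=B_j\cup(-B_j)$ and $B_j\cap(-B_j)=X_{j-1}$. By induction, $X_j\simeq S^j$.
\end{proof}

The code is a real version of the expander codes of Sipser and Spielman \cite{SS}. The form we use, and the estimate of its distance, follow Roth and Skachek \cite{RothSkachek}. Its equations have bounded size, so the pigeonhole argument of Siegel's lemma supplies the integer vectors.

\begin{proof}[Proof of Lemma \ref{lem:code}]
Take $r=4096$. By \cite{MSS}, for every $m$ there is an $r$-regular bipartite multigraph with $m$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{r-1}<r/32$. By the expander mixing lemma, the number of edges between a set $S$ on the left and a set $T$ on the right is at most
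\begin{equation}\label{eq:mixing}
\frac{r|S||T|}{m}+\frac r{32}\sqrt{|S||T|}.
\end{equation}
Identify $(\R^r)^m$ with the space of real functions on the edges, where the $i$th block consists of the edges at the $i$th left vertex. Number the edges at every vertex from $1$ to $r$. Let $Y_0$ consist of the functions that are given by a polynomial of degree less than $7r/8$ at each left vertex, and by a polynomial of degree less than $r/4$ at each right vertex.

These conditions say that certain finite differences vanish. They amount to $(r/8+3r/4)m=7rm/8$ linear equations with integer coefficients, and in each equation the absolute values of the coefficients sum to at most $2^r$. In particular $\dim Y_0\ge rm/8\ge4m$.

Let $x\in Y_0$ be nonzero on exactly $e>0$ edges, and let $S$ and $T$ be the sets of their left and right endpoints. Counting roots of polynomials gives $e>r|S|/8$ and $e>3r|T|/4$. Hence $e>0.3\,r\sqrt{|S||T|}$, so the second term of \eqref{eq:mixing} is less than $e/9$. It follows that
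\[
\frac{r|S||T|}m>\frac89\,e>\frac23\,r|T| .
\]
Thus $|S|>2m/3$, which is (a).

Put $p=2^{7r+1}$. On the set $\{0,\dots,p-1\}^{rm}$, each of the $7rm/8$ linear forms takes at most $2^rp$ values. So there are at least
\[
\frac{p^{rm}}{(2^rp)^{7rm/8}}=\Big(\frac p{2^{7r}}\Big)^{rm/8}\ge2^m
\]
vectors in this set on which each form is constant. Subtract one of them from all of them and multiply by $4$. This gives (b) with $q=4p+1$.
\end{proof}

\section{Remarks}

The constant $c$ that this proof gives is extremely small, and we have not tried to improve it. The size of the alphabet can also be traded against the dimension. Suppose that each $K_j$ has at most $N$ nonempty faces, and take $p=2^{7r+1}\lceil N^{8/(rm)}\rceil$ in the last proof. Then the code has at least $2^mN$ words, and the same construction gives a manifold of dimension $O_d(k)$ with $O_d(kN^{3(d+1)/k})$ vertices.

Newman \cite{Newman} proposed a conjecture that would give $\log_2\log_2h(n)=(1+o(1))n$. For manifolds the exponent is strictly smaller.

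\begin{proposition}
Let $\varphi=(1+\sqrt5)/2$. Then $\log_2\log_2\hman(n)\le n\log_2\varphi+O(\log n)$. In particular, $\hman(n)\le2^{2^{0.7n}}$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
By the upper bound theorem \cite{Stanley}, a simplicial sphere with at most $n$ vertices has no more facets than a cyclic polytope on $n$ vertices whose boundary has the same dimension. That number is at most $2\max_j\binom{n-j}{j}$. The sum $\sum_j\binom{n-j}{j}$ is a Fibonacci number and is at most $\varphi^n$. Applying this to the vertex links shows that a closed combinatorial manifold on $n$ vertices has at most $2n\varphi^n$ facets. So there are at most $(2^n)^{2n\varphi^n}$ such manifolds on a given vertex set.
\end{proof}

We do not know whether $\frac1n\log_2\log_2\hman(n)$ converges. Also, Corollary \ref{cor:all} preserves only the homology of a general complex, since Theorem \ref{thm:stable} requires bounded dimension. We expect that this restriction is unnecessary.

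\begin{conjecture}
There is a constant $C$ such that every nonempty simplicial complex on $n$ vertices has an iterated suspension that is homotopy equivalent to a combinatorial manifold with boundary on at most $Cn$ vertices.
\end{conjecture}

\end{document}
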